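\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\te}{\mathfrak t}
\newcommand{\ah}{\mathfrak a}
\newcommand{\z}{\mathfrak z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tZ}{\tilde{\mathcal Z}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\sing}{\mathsf{sing}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Involutions and Poisson commutativity: a short proof]
{A short proof of the Panyushev--Yakimova theorem on involutions and Poisson commutativity}
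\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a $\mathbb Z_2$-grading $\g=\g_0\oplus\g_1$ of a semisimple Lie algebra, Panyushev and Yakimova
attached Poisson-commutative subalgebras $\cZ\subset\tZ$ of $\cS(\g)^{\g_0}$. They proved that the
transcendence degree of these algebras is as large as possible and that, given a good generating system
in $\cS(\g)^\g$, both are polynomial and $\tZ$ is maximal. We give a short proof of all these statements
that treats all involutions alike. It rests on a relative version of Kronecker's lemma on matrix pencils
and on the simple vanishing of the Jacobian of the basic invariants along a root hyperplane.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. The commutator of a semisimple
Lie algebra $\g$ extends to the Lie--Poisson bracket $\{\ ,\ \}$ on the symmetric algebra $\cS(\g)$.
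Subalgebras on which this bracket vanishes are called \emph{Poisson-commutative}. A standard way to obtain
them is to include $\{\ ,\ \}$ in a pencil of Poisson brackets and to collect the centres of the members
of the pencil. The argument shift of Mishchenko and Fomenko \cite{mf} is the best known instance.

Panyushev and Yakimova \cite{py} applied this method to an involution $\sigma$ of $\g$, with eigenspace
decomposition $\g=\g_0\oplus\g_1$. For $\lambda\in\bbk$, multiply the commutator $\g_1\times\g_1\to\g_0$
by $\lambda$ and leave the other commutators unchanged. Let $\{\ ,\ \}_\lambda$ be the resulting Poisson
bracket on $\cS(\g)$ and $\cZ_\lambda$ its centre. Put
\[
  \cZ=\mathsf{alg}\langle\cZ_\lambda\mid\lambda\in\bbk\rangle,\qquad
  \tZ=\mathsf{alg}\langle\cZ,\ \cS(\g_0)^{\g_0}\rangle .
\]
Let $H_1,\dots,H_l$ be \emph{basic invariants}, i.e., homogeneous free generators of $\cS(\g)^\g$, chosen
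to be eigenvectors of $\sigma$. Write $H_{j,i}$ for the component of $H_j$ of degree $i$ in $\g_1$, and
$H_j^\bullet$ for the nonzero component with the largest $i$. The $H_j$ form a \emph{good generating
system} ({\sf g.g.s.}) if $H_1^\bullet,\dots,H_l^\bullet$ are algebraically independent. For an
indecomposable pair $(\g,\g_0)$, a {\sf g.g.s.} exists exactly when $\cZ_0$ is a polynomial ring, and
there are only four pairs without one \cite{p07,y14,y17}. We do not use this classification.

The main result of \cite{py} (Theorems 2.7, 3.6, 4.5 and 4.12 there) consists of the following assertions.
\begin{itemize}
\item For every $\sigma$, the algebras $\cZ$ and $\tZ$ are Poisson-commutative subalgebras of
$\cS(\g)^{\g_0}$ of transcendence degree $\frac12(\dim\g_1+\rk\g+\rk\g_0)$, and no such subalgebra has a
larger one (Theorem~\ref{thm:trdeg} below).
\item For a {\sf g.g.s.}, the nonzero $H_{j,i}$ freely generate $\cZ$. The nonzero $H_{j,i}$ with $i>0$,
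together with basic invariants of $\g_0$, freely generate $\tZ$, and $\tZ$ is a maximal
Poisson-commutative subalgebra of $\cS(\g)^{\g_0}$ (Theorem~\ref{thm:main}).
\item For a {\sf g.g.s.}, $\cZ$ itself is maximal if and only if the restriction map
$r_0\colon\cS(\g)^\g\to\cS(\g_0)^{\g_0}$ is surjective (Theorem~\ref{thm:main}).
\end{itemize}
(When $\g=\mathfrak{sl}_2$, the algebra denoted by $\cZ$ in \cite{py} is our $\tZ$.)

The hard part is the maximality of $\tZ$. By a criterion of Panyushev, Premet and Yakimova \cite{ppy}, it
suffices to show that the differentials of the generators are independent in codimension one. In \cite{py},
this is done with the Jordan--Kronecker normal form of a pair of skew-symmetric forms, followed by an
analysis of the divisors on which the bracket at $\lambda=\infty$ drops rank. That analysis involves lists
of symmetric pairs, results of Varadarajan, Slodowy and Borho--Kraft on subregular elements, and a limit in
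a Grassmannian, which is computed by means of a Mishchenko--Fomenko subalgebra of a central extension
of $\g$. Springer's theory of regular elements is needed to count the generators. The sequel \cite{py21},
on automorphisms of finite order, draws on the same results about pencils, and we know of no other proof
of the maximality of $\tZ$.

None of these tools appears here. We keep the criterion of \cite{ppy} and the idea of testing divisors, but
we consider the differentials \emph{modulo $\g_0$}, where no dimension is lost along any divisor. The whole
theorem then follows from one statement, Theorem~\ref{thm:rank}, which holds for every $\sigma$: outside a
subset of codimension two, the differentials of the $H_{j,i}$ span a subspace of $\g/\g_0$ of dimension at
least $\frac12(\dim\g_1+\rk\g-\rk\g_0)$. Its proof has two parts. An elementary lemma on pencils bounds the
dimension of this span by the degree of a polynomial, which we read off from the Kostant identity. The
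hypothesis of the lemma at $\lambda=\infty$ is then checked by counting the order of a zero of one
determinant.

Section~\ref{sect:prelim} states the three theorems that we quote. All of them predate \cite{py} and are
used there as well. Section~\ref{sect:rank} contains Theorem~\ref{thm:rank}, and Sections~\ref{sect:trdeg}
and~\ref{sect:max} draw the consequences. The lemma on pencils is proved in the Appendix. It adapts
Kronecker's classical argument \cite[Ch.~XII]{gant}, in the language of minimal bases \cite{forney}. For
earlier uses of polynomial kernels of pencils in invariant theory, see \cite{bz,bik}.

\section{Preliminaries on basic invariants and the Kostant identity}
\label{sect:prelim}

\noindent
Set
\[
  n=\dim\g,\qquad l=\rk\g,\qquad k=\rk\g_0,\qquad m=\tfrac12(\dim\g_1+l-k).
\]
The Killing form $\kappa$ identifies $\cS(\g)$ with $\bbk[\g]$, and the differential $d_\xi F$ of
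$F\in\cS(\g)$ with an element of $\g$. We always write $\xi=x+y$ with $x\in\g_0$ and $y\in\g_1$. Thus
$\cS(\g_0)$ consists of the polynomials in $x$, and their differentials lie in $\g_0$. We have
$\{F,F'\}_\lambda(\xi)=\pi_\lambda(\xi)(d_\xi F,d_\xi F')$, where $\pi_\lambda=\pi_0+\lambda\pi_\infty$ and
\[
  \pi(\xi)(a,b)=\kappa(\xi,[a,b]),\qquad \pi_\infty(\xi)(a,b)=\kappa(x,[a_1,b_1]),\qquad
  \pi_0=\pi-\pi_\infty .
\]
Here $a_1,b_1$ are the $\g_1$-components of $a,b\in\g$. An element $z$ of a reductive Lie algebra $\q$ is
\emph{regular} if its centraliser $\q^z$ has dimension $\rk\q$, and the other elements form the set
$\q_\sing$. Call an open set \emph{big} when its complement has codimension at least two.

\subsection{Three quoted theorems}

\begin{thm}[Kostant \cite{ko63}]\label{thm:kostant}
If $\q$ is reductive, then $\q_\sing$ has codimension at least $3$, and the differentials of the basic
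invariants at any regular $z\in\q$ form a basis of $\q^z$.
\end{thm}

\begin{thm}[Panyushev {\cite[Prop.~2.5, Thm.~3.3]{p07}}]\label{thm:codim2}
The form $\pi_0(\xi)$ has rank $n-l$ for all $\xi$ in a big open subset of $\g$.
\end{thm}

\begin{thm}[{\cite[Thm.~1.1]{ppy}}]\label{thm:ppy}
Suppose that $F_1,\dots,F_p\in\cS(\g)$ are homogeneous and have linearly independent differentials on a big
open subset. Then every element of $\cS(\g)$ that is algebraic over $\bbk[F_1,\dots,F_p]$ belongs to
$\bbk[F_1,\dots,F_p]$.
\end{thm}

Let us recall two standard consequences of Theorem~\ref{thm:kostant}. Put $r=(n-l)/2$, and let
$\iota\colon\bigwedge^l\g\to\bigwedge^{n-l}\g^*$ be the isomorphism given by contraction with a volume form
$\omega$. For a suitable $\omega$, one has the \emph{Kostant identity} (cf.~\cite[\S2]{y14})
\begin{equation}\label{eq:kostant}
  \iota(d_zH_1\wedge\dots\wedge d_zH_l)=\pi(z)^{\wedge r}\qquad(z\in\g).
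\end{equation}
Indeed, at a regular $z$ both sides are nonzero $(n-l)$-forms with kernel $\g^z$. Their ratio is an
invertible function on a big open set, hence a constant. Next, $d_zH_j$ always lies in the centre of
$\g^z$. So if $z$ belongs to a Cartan subalgebra $\ah$, then $d_zH_j\in\ah$, and \eqref{eq:kostant} becomes
the Jacobian formula
\begin{equation}\label{eq:jac}
  \det\nolimits_{\ah}(d_zH_1,\dots,d_zH_l)=c\prod_{\beta>0}\beta(z),\qquad c\in\bbk^\times,
\end{equation}
the product being taken over the positive roots of $\ah$.

\subsection{The bi-homogeneous components}
Fix a Cartan subalgebra $\te_0$ of $\g_0$. Its centraliser $\te=\te_0\oplus\te_1$ is a $\sigma$-stable
Cartan subalgebra of $\g$, see e.g.\ \cite[\S8.1]{kac}. In other words, no root of $\te$ vanishes on
$\te_0$. Therefore $\te_0$ contains regular elements of $\g$, and we can fix a $\sigma$-stable set of
positive roots.

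Since $\sigma$ acts semisimply on the graded algebra $\cS(\g)^\g$, the basic invariants can be chosen so
that $H_j\circ\sigma=(-1)^{\eps_j}H_j$ with $\eps_j\in\{0,1\}$. Then $H_{j,i}=0$ unless
$i\equiv\eps_j\pmod 2$, and $d_xH_j\in\g_{\eps_j}$ for $x\in\g_0$. If $x\in\te_0$ is regular in $\g$, then
the $d_xH_j$ form a basis of $\te_0\oplus\te_1$. Hence
\begin{equation}\label{eq:eps}
  \eps_j=0\ \text{ for exactly $k$ indices $j$.}
\end{equation}

Define $\vp_s(x+y)=x+sy$, so that $H_j\circ\vp_s=\sum_is^iH_{j,i}$. For $s\ne0$, we have
\begin{equation}\label{eq:scale}
  \pi(\vp_s\xi)(\vp_s^{-1}a,\vp_s^{-1}b)=\pi_{1/s^2}(\xi)(a,b),\qquad
  d_\xi(F\circ\vp_s)=\vp_s(d_{\vp_s\xi}F).
\end{equation}
It follows that $\cZ_{1/s^2}=\bbk[H_1\circ\vp_s,\dots,H_l\circ\vp_s]$.

Now fix $\xi=x+y$, regard $s$ as a variable, and put $t=s^2$. We shall use the vector polynomials
\begin{equation}\label{eq:uwv}
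  u_j=d_{x+sy}H_j,\qquad w_j=s^{\eps_j}u_j,\qquad
  v_j=\vp_s(w_j)=\sum_{i\ge0}t^i\,d_\xi H_{j,\,2i-\eps_j},
\end{equation}
where $H_{j,-1}=0$. Note that $\sigma(w_j(s))=w_j(-s)$, so the even coefficients of $w_j$ lie in $\g_0$.
By \eqref{eq:scale}, $v_j$ lies in the kernel of $\pi_\infty(\xi)+t\pi_0(\xi)$.

Following \cite[Thm.~3.8]{y14}, we take \eqref{eq:kostant} at $z=x+sy$ and pull it back along $\vp_s^{-1}$.
As $\det\vp_s=s^{\dim\g_1}$ and $\sum_j\eps_j=l-k$, the result is
\begin{equation}\label{eq:wedge}
  \iota(v_1\wedge\dots\wedge v_l)=t^m\bigl(\pi_0(\xi)+t^{-1}\pi_\infty(\xi)\bigr)^{\wedge r}.
\end{equation}

\section{The differentials modulo $\g_0$}
\label{sect:rank}

\noindent
In this section $\sigma$ is arbitrary. Let $L(\xi)$ be the image in $\g/\g_0$ of the linear span of all
$d_\xi H_{j,i}$. We estimate its dimension under three conditions on $\xi$, which concern the values
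$\lambda\in\bbk^\times$, $\lambda=0$ and $\lambda=\infty$, respectively.

\begin{lm}\label{lm:three}
Suppose that $\xi=x+y$ satisfies the following conditions:
\begin{itemize}
\item[\bf(1)] $x+sy$ is regular in $\g$ for every $s\in\bbk^\times$;
\item[\bf(2)] $\rk\pi_0(\xi)=n-l$;
\item[\bf(3)] $w_1,\dots,w_l$ are linearly independent over $\bbk$ modulo $s^2\g[s]$.
\end{itemize}
Then $\dim L(\xi)\ge m$.
\end{lm}
\begin{proof}
We apply Lemma~\ref{lm:pencil} to the maps $A=\pi_\infty(\xi)$ and $B=\pi_0(\xi)$ from $\g$ to $\g^*$, with
$U=\g_0\subset\ker A$ and $\Lambda=\g_0+t\g[t]$. The $v_j$ lie in $\Lambda$, because
$d_\xi H_{j,0}\in\g_0$, and they are annihilated by $A+tB$.

Let $c\in\bbk^\times$. By {\bf(1)}, \eqref{eq:scale} and Theorem~\ref{thm:kostant}, the values of the $v_j$
at $t=c$ form a basis of $\ker(A+cB)$. Hence $\ker(A+tB)$ has dimension $l$ over $\bbk(t)$, and the $v_j$
are independent modulo $(t-c)\Lambda$. They are also independent modulo $t\Lambda$. This follows from
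{\bf(3)}, since $\vp_s^{-1}(v_j)=w_j$ and $\vp_s^{-1}(t\Lambda)\subset s^2\g[s]$.

Lemma~\ref{lm:pencil} now gives $\dim L(\xi)\ge\deg_t(v_1\wedge\dots\wedge v_l)$. By \eqref{eq:wedge} and
{\bf(2)}, this degree is $m$.
\end{proof}

Condition {\bf(3)} holds whenever $x$ is regular in $\g$. Indeed, the $u_j(0)=d_xH_j$ are then independent.
In a relation $\sum c_jw_j\equiv0\pmod{s^2}$, the constant term shows that $c_j=0$ if $\eps_j=0$, and then
the coefficient of $s$ shows that the other $c_j$ vanish. However, $\g_0\cap\g_\sing$ may contain divisors
of $\g_0$. The next lemma, a variant of \cite[Lemma~4.7]{py}, finds a convenient point in each of them.

\begin{lm}\label{lm:divisor}
Let $D\subset\g_0$ be an irreducible divisor contained in $\g_\sing$. Then there is $x\in D\cap\te_0$ such
that exactly two roots $\pm\alpha$ vanish at $x$, and their root spaces lie in $\g_1$.
\end{lm}
\begin{proof}
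The divisor $D$ is an irreducible component of the cone $\g_0\cap\g_\sing\ne\g_0$, so it is a cone stable
under the adjoint group of $\g_0$. This group has no nontrivial characters. Thus $D$ is the zero set of a
homogeneous invariant $f\in\cS(\g_0)^{\g_0}$ of positive degree, and $\dim(D\cap\te_0)\ge k-1$. We can
therefore choose $x\in D\cap\te_0$ lying on at most one of the hyperplanes $\te_0\cap\ker\beta$, where
$\beta$ runs over the roots.

The roots vanishing at $x$ form the root system of $\g^x$, which is nonempty since $x\in\g_\sing$. Its set
of simple roots $\Pi$ is $\sigma$-stable. The linear forms $\beta+\sigma\beta$, one for each $\sigma$-orbit
in $\Pi$, are linearly independent. On the other hand, they vanish on $\te_1$ and are proportional on
$\te_0$, by the choice of $x$. So $\Pi$ is a single orbit $\{\alpha,\sigma\alpha\}$.

Take a root vector $e_\alpha$ and put $e=e_\alpha+\sigma(e_\alpha)\in\g_0^x$. If $e\ne0$, then $e$ is a sum
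of nonzero root vectors, one for each root in $\Pi$. It is then a regular nilpotent element of $\g^x$, and
$x+e$ is regular in $\g$. But $f(x+e)=f(x)=0$, so $x+e\in D\subset\g_\sing$, which is absurd. Hence $e=0$.
This means that $\Pi=\{\alpha\}$ and $e_\alpha\in\g_1$. The root vector $e_{-\alpha}$ is also an
eigenvector of $\sigma$, and it lies in $\g_1$ because $\kappa(e_\alpha,e_{-\alpha})\ne0$.
\end{proof}

\begin{lm}\label{lm:det}
Let $x$ and $\alpha$ be as in Lemma~\ref{lm:divisor}, and put $y=e_\alpha+e_{-\alpha}$. Then $x+y$
satisfies {\bf(3)}.
\end{lm}
\begin{proof}
We have $\g^x=\z\oplus\mathfrak{sl}_2$, where $\z=\ker\alpha$ is the centre of $\g^x$, and $y$ is a nonzero
semisimple element of this $\mathfrak{sl}_2$. So $\ah=\z\oplus\bbk y$ is a Cartan subalgebra of $\g$ that
contains the line $x+\bbk y$. Hence $u_j\in\ah[s]$, and $u_j(0)=d_xH_j\in\z$. Exactly one positive root of
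$\ah$ vanishes at $x$, and this root does not vanish at $y$. By \eqref{eq:jac}, the polynomial
$J(s)=\det_\ah(u_1,\dots,u_l)$ has a \emph{simple} zero at $s=0$.

Suppose that $\sum_jc_jw_j=s^2w$ with $w\in\ah[s]$, $c_j\in\bbk$ and, say, $c_1\ne0$. Then
\[
  \det\nolimits_\ah(w,u_2,\dots,u_l)=c_1s^{\eps_1-2}J(s).
\]
The right-hand side has order $\eps_1-1\le0$ at $s=0$. On the other hand, $w(0)\in\g_0$, because the even
coefficients of the $w_j$ lie in $\g_0$. Also $\ah\cap\g_0\subset\z$, since $\z$ is $\sigma$-stable and
$y\in\g_1$. So at $s=0$ all $l$ arguments of the left-hand side lie in the $(l-1)$-dimensional space $\z$,
and that side vanishes. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:rank}
For any involution $\sigma$, we have $\dim L(\xi)\ge m$ on a big open subset of $\g$.
\end{thm}
\begin{proof}
It suffices to show that each condition of Lemma~\ref{lm:three} holds on a big open subset. As observed in
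\cite{py}, condition {\bf(1)} fails only on the image of $\bbk^\times\times\g_\sing$ under
$(s,z)\mapsto\vp_s^{-1}(z)$, and the closure of this image has dimension at most $n-2$. Condition {\bf(2)}
is covered by Theorem~\ref{thm:codim2}.

The set $Y$ where {\bf(3)} fails is given by the vanishing of minors, so it is closed. We have seen that it
lies in the proper closed subset $(\g_0\cap\g_\sing)\times\g_1$. An irreducible divisor contained in $Y$
would be a component of this subset, hence of the form $D\times\g_1$ with $D$ as in
Lemma~\ref{lm:divisor}. By Lemma~\ref{lm:det}, no such set lies in $Y$.
\end{proof}

\section{The algebra $\cZ$ has the largest possible transcendence degree}
\label{sect:trdeg}

\noindent
Recall that the transcendence degree of a subalgebra of $\cS(\g)$ equals the dimension of the span of its
differentials at a generic point. The upper bound below is a case of \cite[Prop.~1.1]{my}. We include the
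short proof.

\begin{lm}\label{lm:bound}
If $\mathcal C\subset\cS(\g)^{\g_0}$ is Poisson-commutative, then $\trdeg\mathcal C\le m+k$.
\end{lm}
\begin{proof}
Let $\xi=x+y$ be generic and $E=\{d_\xi F\mid F\in\mathcal C\}$. Then $\pi(\xi)(E,E+\g_0)=0$. The
restriction of $\pi(\xi)$ to $\g_0$ has kernel $\g_0^x$, of dimension $k$. Choose an isotropic subspace
$E'\subset\g_0$ of dimension $(\dim\g_0+k)/2$. Then $E+E'$ is isotropic, so its dimension is at most
$(n+l)/2$. Since $E\cap E'\subset\g_0^x$, we obtain
$\dim E\le\frac12(n+l)-\frac12(\dim\g_0+k)+k=m+k$.
\end{proof}

Let $\cZ_\times$ be the algebra generated by all $H_{j,i}$, and let $\mathcal M$ be the set of elements of
$\cS(\g)$ that are algebraic over $\cZ_\times$.

\begin{thm}\label{thm:trdeg}
For any $\sigma$, the algebras $\cZ_\times\subset\cZ\subset\tZ$ are Poisson-commutative subalgebras of
$\cS(\g)^{\g_0}$ of transcendence degree $m+k=\frac12(\dim\g_1+\rk\g+\rk\g_0)$, which is the largest
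possible. Every Poisson-commutative subalgebra of $\cS(\g)^{\g_0}$ that contains $\cZ_\times$ lies in
$\mathcal M$.
\end{thm}
\begin{proof}
For $a\in\g_0$ we have $\{a,\cdot\}_\lambda=\{a,\cdot\}$. Hence $\cZ_\lambda\subset\cS(\g)^{\g_0}$ for all
$\lambda\in\bbk$, and $\tZ\subset\cS(\g)^{\g_0}$. If $\lambda\ne\mu$, then $\{\ ,\ \}$ is a linear
combination of $\{\ ,\ \}_\lambda$ and $\{\ ,\ \}_\mu$, so $\{\cZ_\lambda,\cZ_\mu\}=0$. By Vandermonde's
determinant, $H_{j,i}$ is a linear combination of the $H_j\circ\vp_s\in\cZ_{1/s^2}$, with $s$ taken from
any infinite subset of $\bbk^\times$. Therefore $\cZ_\times\subset\cZ$, and $\cZ_\times$ commutes with
every $\cZ_\mu$. It also commutes with $\cS(\g_0)$, since it consists of $\g_0$-invariants. Thus
$\{\cZ_\times,\tZ\}=0$.

Let $\xi=x+y$ be generic. By \eqref{eq:eps} and Theorem~\ref{thm:kostant}, the vectors
$d_\xi H_{j,0}=d_xH_j$ with $\eps_j=0$ are $k$ independent elements of $\g_0$. Together with
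Theorem~\ref{thm:rank}, this gives $\trdeg\cZ_\times\ge m+k$, and Lemma~\ref{lm:bound} gives equality.

If $F\in\cS(\g)^{\g_0}$ commutes with $\cZ_\times$, then Lemma~\ref{lm:bound} applies to $\cZ_\times[F]$,
so $F\in\mathcal M$. This proves the last assertion and shows that $\tZ\subset\mathcal M$. Finally, at a
generic point, the differentials of any two elements of $\mathcal M$ lie in the span of the differentials
of $\cZ_\times$. Hence $\mathcal M$ is Poisson-commutative, and so are $\cZ$ and $\tZ$.
\end{proof}

\section{A good generating system makes $\tZ$ polynomial and maximal}
\label{sect:max}

\noindent
Let $d_j^\bullet$ be the degree of $H_j^\bullet$ in $\g_1$. Our requirement that a {\sf g.g.s.} consist of
$\sigma$-eigenvectors is harmless. Indeed, let $H_1,\dots,H_l$ be any basic invariants with algebraically
independent $H_j^\bullet$. The eigenvectors $\frac12\bigl(H_j+(-1)^{d_j^\bullet}H_j\circ\sigma\bigr)$ have
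the same top components, so they are algebraically independent. They also have the same degrees, so they
generate $\cS(\g)^\g$.

From now on, $H_1,\dots,H_l$ is a {\sf g.g.s.} Put
\[
  I=\{(j,i)\mid 1\le j\le l,\ \ 0<i\le d_j^\bullet,\ \ i\equiv\eps_j\!\!\pmod2\}.
\]
The next lemma is essentially \cite[Thm.~3.8]{y14}.

\begin{lm}\label{lm:ggs}
The set $I$ has $m$ elements, and $\cZ=\cZ_\times$.
\end{lm}
\begin{proof}
Since $d_j^\bullet\equiv\eps_j\pmod2$, we have $\#I=\sum_j(d_j^\bullet+\eps_j)/2$. For generic $\xi$, the
polynomial $v_j$ has degree $(d_j^\bullet+\eps_j)/2$ in $t$. Its leading coefficient is $d_\xi H_j^\bullet$,
and these coefficients are linearly independent. Comparing the leading terms in \eqref{eq:wedge}, with the
help of Theorem~\ref{thm:codim2}, we get $\#I=m$ and
\[
  \iota(d_\xi H_1^\bullet\wedge\dots\wedge d_\xi H_l^\bullet)=\pi_0(\xi)^{\wedge r}.
\]
This identity extends to all $\xi$. So the $d_\xi H_j^\bullet$ form a basis of $\ker\pi_0(\xi)$ on the big
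open set of Theorem~\ref{thm:codim2}. If $F\in\cZ_0$, then $d_\xi F\in\ker\pi_0(\xi)$. Hence $F$ is
algebraic over $\bbk[H_1^\bullet,\dots,H_l^\bullet]$, and it belongs to this algebra by
Theorem~\ref{thm:ppy}. Thus $\cZ_0\subset\cZ_\times$. For $\lambda\ne0$, the inclusion
$\cZ_\lambda\subset\cZ_\times$ is clear.
\end{proof}

\begin{thm}\label{thm:main}
Let $H_1,\dots,H_l$ be a {\sf g.g.s.}, and let $\tilde H_1,\dots,\tilde H_k$ be basic invariants of $\g_0$.
\begin{itemize}
\item[\sf(i)] The component $H_{j,i}$ is nonzero if and only if $0\le i\le d_j^\bullet$ and
$i\equiv\eps_j\pmod2$. The nonzero components freely generate $\cZ$.
\item[\sf(ii)] The polynomials $\tilde H_1,\dots,\tilde H_k$ and $H_{j,i}$ with $(j,i)\in I$ freely
generate $\tZ$. Their differentials are linearly independent on a big open subset of $\g$.
\item[\sf(iii)] The algebra $\tZ$ is a maximal Poisson-commutative subalgebra of $\cS(\g)^{\g_0}$.
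\item[\sf(iv)] The algebra $\cZ$ is a maximal Poisson-commutative subalgebra of $\cS(\g)^{\g_0}$ if and
only if $r_0\colon\cS(\g)^\g\to\cS(\g_0)^{\g_0}$ is surjective.
\end{itemize}
\end{thm}
\begin{proof}
{\sf(i)} By Lemma~\ref{lm:ggs} and \eqref{eq:eps}, the listed components generate $\cZ$, and there are
$m+k$ of them. As $\trdeg\cZ=m+k$, they are algebraically independent and, in particular, nonzero.

{\sf(ii)} These polynomials generate $\tZ$, because $H_{j,0}\in\cS(\g_0)^{\g_0}$. The space $L(\xi)$ is
spanned by the images of the $m$ vectors $d_\xi H_{j,i}$ with $(j,i)\in I$. By Theorem~\ref{thm:rank},
these vectors are independent modulo $\g_0$ on a big open set. The vectors
$d_\xi\tilde H_1,\dots,d_\xi\tilde H_k$ lie in $\g_0$. By Theorem~\ref{thm:kostant} for $\g_0$, they are
independent whenever $x$ is regular in $\g_0$, and this also defines a big open set. On the intersection of
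the two sets, all $m+k$ differentials are independent.

{\sf(iii)} By {\sf(ii)} and Theorem~\ref{thm:ppy}, we have $\mathcal M\subset\tZ$. Now apply the last
assertion of Theorem~\ref{thm:trdeg}.

{\sf(iv)} By {\sf(iii)}, $\cZ$ is maximal if and only if it contains $\cS(\g_0)^{\g_0}$. The image of $r_0$
is generated by the $H_{j,0}$, so it lies in $\cZ$. Setting $y=0$ maps $\cZ$ onto this image and fixes
$\cS(\g_0)^{\g_0}$ pointwise. Hence $\cZ\cap\cS(\g_0)^{\g_0}$ is exactly the image of $r_0$.
\end{proof}

\begin{rmk}
It is also shown in \cite[Thm.~4.5]{py}, from a list of symmetric pairs, that if $r_0$ is surjective, then
$\pi_\infty$ has maximal rank on a big open set. Lemma~\ref{lm:divisor} gives this without the list. Suppose
that $\g_0\cap\g_\sing$ contains a divisor of $\g_0$, and take $x$ as in that lemma. Then $\g_0^x=\te_0$, so
the $d_x\tilde H_i$ span $\te_0$, whereas all $d_xH_{j,0}$ lie in $\te_0\cap\ker\alpha$. So $r_0$ is not
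surjective. It remains to note that $\ker\pi_\infty(\xi)=\g_0\oplus\g_1^x$ has its generic dimension
$\dim\g_0+l-k$ whenever $x$ is regular in $\g$.
\end{rmk}

\appendix
\section{On the polynomial kernel of a pencil}

\noindent
Let $A,B\colon V\to W$ be linear maps of finite-dimensional vector spaces, and let $U$ be a subspace of
$\ker A$. Consider the $\bbk[t]$-modules
\[
  \Lambda=U+tV[t]\qquad\text{and}\qquad K=\{v\in\Lambda\mid(A+tB)v=0\}.
\]
The degree of a Laurent polynomial is the largest exponent occurring in it, and $\deg0=-\infty$. For $U=0$,
the following lemma amounts to the classical fact that the coefficients of a minimal basis of the kernel of
a pencil are linearly independent.

\begin{lm}\label{lm:pencil}
Let $l$ be the dimension of $\ker(A+tB)$ over $\bbk(t)$. Suppose that $v_1,\dots,v_l\in K$ are linearly
independent in $\Lambda/(t-c)\Lambda$ for every $c\in\bbk$. Then the coefficients of $v_1,\dots,v_l$ span a
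subspace of $V/U$ of dimension at least $\deg(v_1\wedge\dots\wedge v_l)$.
\end{lm}
\begin{proof}
The $v_j$ are independent over $\bbk(t)$, since a relation with coprime polynomial coefficients could be
reduced modulo $t\Lambda$. So any $v\in K$ satisfies $pv=\sum p_jv_j$ with coprime polynomials
$p\ne0,p_1,\dots,p_l$. A root of $p$ would, by hypothesis, be a root of every $p_j$. Hence $p$ is constant,
and the $v_j$ form a basis of $K$.

Neither the span of the coefficients nor the degree of the exterior product depends on the choice of a
basis of $K$. So we may assume that the sum of the degrees $n_j=\deg v_j$ is minimal. Write
$v_j=\sum_iv_{j,i}t^i$. The leading coefficients $v_{j,n_j}$ are linearly independent. Indeed, given a
relation $\sum a_jv_{j,n_j}=0$, choose $h$ with $a_h\ne0$ and $n_h$ as large as possible. Replacing $v_h$
by $\sum a_jt^{n_h-n_j}v_j$ would lower the sum of the degrees. Consequently,
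$\deg(v_1\wedge\dots\wedge v_l)=\sum n_j$, and
\begin{equation}\label{eq:deg}
  \deg\sum_jf_jv_j=\max_j\,(\deg f_j+n_j)\qquad\text{for all }f_1,\dots,f_l\in\bbk[t,t^{-1}].
\end{equation}

It remains to show that the vectors $v_{j,i}$ with $1\le i\le n_j$ are independent modulo $U$. Suppose that
$\sum_j\sum_{i=1}^{n_j}c_{j,i}v_{j,i}\in U$. Put $f_j=\sum_{i=1}^{n_j}c_{j,i}t^{-i}$ and write
\[
  \sum_jf_jv_j=v^++v^-,\qquad v^+\in V[t],\quad v^-\in t^{-1}V[t^{-1}].
\]
The constant term of $v^+$ is $\sum c_{j,i}v_{j,i}\in U\subset\ker A$. Hence $v^+\in\Lambda$, and
$(A+tB)v^+$ involves only positive powers of $t$. But $(A+tB)v^-$ involves no positive powers, and the sum
of the two expressions is zero. So both vanish. In particular $v^+\in K$, that is, $v^+=\sum g_jv_j$ with
$g_j\in\bbk[t]$.

Now $v^-=\sum(f_j-g_j)v_j$ has negative degree, so $\deg(f_j-g_j)<-n_j$ for each $j$ by \eqref{eq:deg}.
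All exponents in $f_j-g_j$ are at least $-n_j$, and therefore $f_j=g_j$. Since $f_j$ involves only negative
powers and $g_j$ involves none, $f_j=0$. Thus all $c_{j,i}$ vanish.
\end{proof}

\end{document}
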